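\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Normal networks with many reticulation vertices]{Counting phylogenetic networks with many reticulation vertices: normal networks at and beyond the square-root threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normal networks are the tree-child networks without shortcuts. With $n$ leaves and $k$ reticulation vertices, the two classes are known to have asymptotically the same size if $k=o(\sqrt n)$. We treat all remaining values of $k$. Whenever $k/\sqrt n\to\infty$ and $k\le n-2$, the proportion of normal networks among tree-child networks is
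\[
\exp\left(-\frac{(2\pi^2+o(1))\,k^2}{\big(\sqrt{3n+k}+\sqrt{3n-3k}\,\big)^2\log^2(k^2/n)}\right),
\]
and their number is given by an explicit formula of the same precision. If $k$ has order $\sqrt n$, we determine the number up to a constant factor and show that the proportion stays away from $0$ and $1$.
\end{abstract}

\maketitle

\section{Introduction and Results}

The subject of this paper is the number of normal networks when the number of reticulation vertices grows with the number of leaves. Phylogenetic networks describe evolutionary histories in which lineages can merge, and normal networks are one of their most studied classes. They are harder to count than tree-child networks, because their definition refers to paths of arbitrary length.

We begin with the definitions. A \emph{phylogenetic network} is a finite directed acyclic graph without parallel edges whose vertices are
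\begin{itemize}
\item[(i)] one \emph{root}, of in-degree $0$ and out-degree $1$;
\item[(ii)] \emph{tree vertices}, of in-degree $1$ and out-degree $2$;
\item[(iii)] \emph{reticulation vertices}, of in-degree $2$ and out-degree $1$;
\item[(iv)] \emph{leaves}, of in-degree $1$ and out-degree $0$, labeled bijectively by $1,\dots,n$.
\end{itemize}
It is a \emph{tree-child network} \cite{CRV} if each non-leaf vertex has a child that is not a reticulation vertex. A tree-child network is \emph{normal} \cite{Wi} if it has no \emph{shortcut}, that is, no edge whose endpoints are also joined by a longer directed path. Equivalently, no parent of a reticulation vertex is an ancestor of the other parent. Let $T_{n,k}$ and $N_{n,k}$ be the numbers of tree-child and normal networks with $n$ leaves and $k$ reticulation vertices. For $n\ge2$, normal networks exist only if $k\le n-2$.

Next, we review what is known. McDiarmid, Semple and Welsh \cite{MSW} showed that both classes have $n^{2n}e^{O(n)}$ members in total, and that almost no tree-child network is normal. In contrast, Fuchs, Gittenberger and Mansouri \cite{FGM,FGM2} proved that $N_{n,k}\sim T_{n,k}$ for fixed $k$. With the constant found in \cite{FHY}, their result reads
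\begin{equation}\label{fixed}
N_{n,k}\sim T_{n,k}\sim V_{n,k}:=(2n-3)!!\,\frac{(2n^2)^k}{k!}.
\end{equation}
They observed that $N_{n,k}\sim T_{n,k}$ cannot hold for all $k$, and they left the case of growing $k$ as an open problem.

For tree-child networks much has happened since. There is an exact recurrence for $T_{n,k}$, conjectured by Pons and Batle \cite{PB} and proved in \cite{LLLLX}. The order of $\sum_kT_{n,k}$ was found by Fuchs, Yu and Zhang \cite{FYZ} and refined to asymptotic expansions in \cite{MS,PV}. For normal networks no such recurrence is known. Fuchs, Steel and Zhang \cite{FSZ} extended \eqref{fixed} to $k=o(n^{1/3})$, and Yu and Zhang \cite{YZ} extended it to $k=o(\sqrt n)$. We know of no earlier asymptotic result for $N_{n,k}$ outside this range.

Our main result covers everything above the square-root scale.

\begin{theo}\label{main}
If $k/\sqrt n\to\infty$ and $k\le n-2$, then
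\[
\log\frac{T_{n,k}}{N_{n,k}}\sim\frac{2\pi^2k^2}{\big(\sqrt{3n+k}+\sqrt{3n-3k}\,\big)^2\,\log^2(k^2/n)}.
\]
\end{theo}

\begin{rem}
The statement is uniform, so $k/\sqrt n$ may grow arbitrarily slowly. For $k=o(n)$ it becomes
\[
N_{n,k}=T_{n,k}\exp\left(-\Big(\frac{\pi^2}{6}+o(1)\Big)\frac{k^2/n}{\log^2(k^2/n)}\right).
\]
For instance, if $k\sim n^\alpha$ with $1/2<\alpha<1$, the exponent is asymptotic to $-\pi^2n^{2\alpha-1}/(6(2\alpha-1)^2\log^2n)$.
\end{rem}

We prove Theorem~\ref{main} by estimating the two numbers separately. Define $\sigma>1$, $c>0$ and $\psi$ by
\begin{equation}\label{defc}
\sigma^2+\sigma+1=\frac{3(n-1)}{n-1-k},\qquad c=\frac1{\sigma^2-1},\qquad \psi(s)=\sqrt{c+s},
\end{equation}
and set
\[
C_{n,k}=\frac{n\,(2n+k-2)!}{2^{n-1}k!\,(n-1-k)!},\qquad
\Xi=\Big(\int_0^1\psi\,ds\Big)^{n-1}\Big(\int_0^1\frac{ds}{\psi}\Big)^{n-1-k}\Big(\int_0^1\frac{2s\,ds}{\psi}\Big)^{k}.
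\]
The three integrals are elementary.

\begin{theo}\label{explicit}
Let $\omega_{n,k}$ be the right-hand side in Theorem~\ref{main}. Under the same assumptions,
\[
N_{n,k}=\frac{k^2}{n^2}\,C_{n,k}\,\Xi\,e^{-(1+o(1))\omega_{n,k}}\qquad\text{and}\qquad
T_{n,k}=\frac{k^2}{n^2}\,C_{n,k}\,\Xi\,e^{o(\omega_{n,k})}.
\]
\end{theo}

The next result closes the gap between Theorem~\ref{main} and the range of \cite{YZ}.

\begin{theo}\label{window}
For each $x>0$ there is $c_x>0$ such that, for all large $n$ and all $1\le k\le x\sqrt n$,
\[
c_xV_{n,k}\le N_{n,k}\le T_{n,k}\le V_{n,k}\qquad\text{and}\qquad \frac{N_{n,k}}{T_{n,k}}\le1-c_x\frac{k}{\sqrt n}.
\]
\end{theo}

Together with \cite{YZ}, these theorems show exactly how far the equivalence of \cite{FGM} extends.

\begin{cor}
As $n\to\infty$, almost all tree-child networks with $k$ reticulation vertices are normal if and only if $k=o(\sqrt n)$. Almost none are normal if and only if $k/\sqrt n\to\infty$.
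\end{cor}

\begin{rem}
In \cite{FGM} the root edge is omitted and the main results concern vertex-labeled networks. Their numbers are ours multiplied by $(2n+2k-1)!/n!$; see \cite[Section~5]{FGM}. Hence all results carry over to that setting.
\end{rem}

Let us explain the method informally. We uncover a random tree-child network from the root and record when leaves, branchings and reticulation vertices appear. The law of this record does not depend on the order in which we proceed. In a normal network, a typical vertex has few ancestors. If we proceed by increasing number of ancestors, many edges must then be open at the same time, and this is a large deviation for the record. A suitable logarithm of the number of ancestors varies over an interval of length about $\log(k^2/n)$, and the cost is inversely proportional to the square of this length.

Several ingredients have predecessors. The record is a continuous relative of the words used in \cite{FYZ} for $k=n-1$; what we add is the free choice of the order. In the upper bound we replace a set of ancestors by the minimum of exponential variables attached to it, an idea from Cohen's algorithm for estimating reachability \cite{Co}. The factor $\pi^2$ then comes from the variance of the Gumbel law. A related constant arises when sums are compared with extrema in the min-plus tree \cite{AC}. The ballot arguments are in the style of Tak\'acs \cite{Ta}.

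The paper is organized as follows. Section~\ref{explore} introduces explorations and records. Sections~\ref{upper} and~\ref{lower} contain the upper and lower bounds that give Theorems~\ref{main} and~\ref{explicit}. Theorem~\ref{window} is proved in Section~\ref{threshold}, and Section~\ref{con} lists some remaining questions.

\section{Exploring Tree-Child Networks}\label{explore}

\subsection{Parameters}
Put
\[
\lambda=k/n,\qquad m=k^2/n,\qquad L=\log m,\qquad \delta=1/\lceil L^6\rceil .
\]
In Sections~\ref{explore}--\ref{lower}, all limits are taken as $m\to\infty$, uniformly in $n$ and $k\le n-2$. Further, put $\theta=-\log\psi$, $\Delta=\psi(1)-\psi(0)$ and $A=(n-1)/\int_0^1\psi$. Define
\[
d(s)=A\psi(s),\qquad b(s)=\frac{Ac}{\psi(s)},\qquad r(s)=\frac{As}{\psi(s)},
\]
so that $d=b+r$. Let $\bar D,\bar B,\bar R$ be the integrals of $d,b,r$ from $0$. We have $\int_0^1 1/\psi=2\Delta$ and $\int_0^1\psi=\frac23\Delta(\psi(1)^2+\psi(1)\psi(0)+\psi(0)^2)$. Since $\sigma=\psi(1)/\psi(0)$, the choice \eqref{defc} gives
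\[
\bar D(1)=n-1,\qquad \bar B(1)=n-1-k,\qquad \bar R(1)=k .
\]
The same formulas give $k=\frac23A\Delta^2(\psi(1)+2\psi(0))$ as well as
\[
3(n-1)+k=\tfrac23A\Delta\,(2\psi(1)+\psi(0))^2,\qquad 3(n-1-k)=\tfrac23A\Delta\,(3\psi(0))^2 .
\]
Consequently,
\begin{equation}\label{gamma}
\gamma:=\frac{\pi^2}{3}A\Delta^3=\frac{2\pi^2k^2}{\big(\sqrt{3n-3+k}+\sqrt{3n-3-3k}\,\big)^2},\qquad\text{so that}\qquad \frac{\gamma}{L^2}\sim\omega_{n,k}.
\end{equation}
We will use the following estimates without further mention:
\begin{gather*}
\Delta^2\asymp\psi(1)^{-2}\asymp\lambda,\qquad A\psi(1)\asymp n,\qquad A\Delta\asymp k,\qquad \gamma\asymp m\le k,\\
\psi(s)\ge\sqrt s\,\psi(1),\qquad \psi(s)-\psi(0)\le\sqrt s\,\Delta\qquad(0\le s\le1).
\end{gather*}
We call $c>1$ the \emph{sparse case}. There, $b(s)\asymp n$ and $\theta(0)-\theta(1)=\log\sigma=O(\lambda)$. In the \emph{dense case} $c\le1$ we have $\lambda\asymp1$, $L\asymp\log n$ and $\log\sigma=O(L)$.

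\subsection{A Poisson construction}
Removing the edges that enter reticulation vertices splits a tree-child network into $k+1$ trees, its tree components \cite{CZ}. Together they have $2n+k-1$ edges, the \emph{tree edges}, and $n-1-k$ vertices with two children, the \emph{branchings}.

A \emph{plane network} is obtained by forgetting the leaf labels, ordering the children of each branching, and ordering the parents of each reticulation vertex. Plane networks have no nontrivial automorphisms. Neither do leaf-labeled tree-child networks, since every vertex is joined to a leaf by tree edges. Hence there are $2^{n-1}T_{n,k}/n!$ plane networks.

We now give the tree edges positive lengths and regard them as intervals of \emph{points}. Sets of points are measured by length, and sets of ordered pairs of points by the product measure, called \emph{area}. Two points are \emph{comparable} if one is an ancestor of the other.

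Consider the following random construction. An edge starts at the root. Each growing edge ends in a leaf at rate $1$ and in a branching at rate $1$ per unit length. This produces a finite tree. The ordered pairs of its points carry a Poisson process of intensity $1$. Each pair of this process becomes the pair of parents of a new reticulation vertex, below which an independent tree is grown. The pairs that involve new points carry a Poisson process again, and so on. In addition, the edges carry \emph{marks}, which form a Poisson process of rate $1$ and do not affect the growth.

The construction stops at a given plane network with density $e^{-2U-U^2}$ with respect to the edge lengths, where $U$ is the total length. Condition on stopping with $n$ leaves, $k$ reticulation vertices and a prescribed number $M\ge0$ of marks, and rescale to $U=1$. The plane network is then uniformly distributed, its edge lengths are uniform on the simplex, and the marks are independent uniform points. We call this the \emph{random network}. It is normal with probability $N_{n,k}/T_{n,k}$.

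\subsection{Explorations and records}
An \emph{exploration} uncovers the construction continuously, starting at the root. It may extend \emph{tips}, which are the ends of partly uncovered edges. It may also sweep through pairs of uncovered points and \emph{test} whether they are the parents of a reticulation vertex. Its decisions depend only on what it has seen, they commute with rescaling, and it continues until nothing is left.

An exploration has two clocks. The \emph{length clock} $s$ is the uncovered length. The \emph{area clock} $u$ is the square root of the tested area, so $u\le s$. Let $D$ and $B$ consist of the values of $s$ at which leaves and branchings are found, and let $R$ consist of the values of $u$ at which reticulation vertices are found. We use the same letters for the counting functions, and write $R(u,u']$ and so on for counts in intervals. At any moment,
\begin{equation}\label{tips}
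\text{number of tips}=1+B(s)-D(s)+R(u).
\end{equation}
For the random network the last leaf is found at $s=1$. We omit it from $D$ and call $(D,B,R)$ the \emph{record}.

Let $\PP$ be the law under which $D$, $B$ and $R$ consist of $n-1$, $n-1-k$ and $k$ independent points of $[0,1]$. The points of $D$ and $B$ are uniform, and those of $R$ have density $2u$. Put
\[
Y(s)=1+B(s)-D(s)+R(s),\qquad \cS=\{Y(s)\ge1\text{ for all }s\in[0,1]\}.
\]

\begin{prop}\label{record}
We have $T_{n,k}=C_{n,k}\PP(\cS)$. For every exploration, the record of the random network has law $\PP(\,\cdot\mid\cS)$. The values of the length clock at the marks are independent, uniform, and independent of the record.
\end{prop}

\begin{proof}
We use Meyer's time change theorem; see \cite{BN}. It states that counting processes with continuous compensators and no common jumps become independent Poisson processes of rate $1$ when each is read on the scale of its own compensator. As usual, we continue the processes independently after the exploration has ended.

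Before conditioning, the compensators of leaves, branchings and marks equal $s$, and that of reticulation vertices equals $u^2$. So we obtain four independent Poisson processes. By \eqref{tips} and $u\le s$, the length clock cannot pass a zero of $Y$. If the network is finite with total length $U$, then $Y(U)=0$. Thus the network is finite with total length $U$ exactly when $U$ is the first zero of $Y$.

Given their numbers, the points of Poisson processes in $[0,U)$ are independent. This proves the statements about the laws. Finally, we compute in two ways the density of stopping at length $U$ with $n$ leaves and $k$ reticulation vertices:
\[
\frac{2^{n-1}T_{n,k}}{n!}\cdot\frac{U^{2n+k-2}}{(2n+k-2)!}\,e^{-2U-U^2}
=\frac{U^{n-1}}{(n-1)!}\cdot\frac{U^{n-1-k}}{(n-1-k)!}\cdot\frac{U^{2k}}{k!}\,e^{-2U-U^2}\,\PP(\cS).
\]
This gives the formula for $T_{n,k}$.
\end{proof}

For an event concerning the random network, let $\PP_*$ denote its probability multiplied by $\PP(\cS)$. Then
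\begin{equation}\label{Nformula}
N_{n,k}=C_{n,k}\,\PP_*(\text{normal}).
\end{equation}
If an event forces the record of some exploration to lie in a set $\mathcal R$, then its $\PP_*$-measure is at most $\PP(\cS\cap\mathcal R)$. We will use two explorations.

\subsubsection*{Exploration by weight}
The root has weight $0$, and the weight increases at unit speed along tree edges. The weight of a reticulation vertex is the sum of the weights of its parents. By induction, the ancestors of a point of weight $a$ have total length at most $a$.

In the \emph{first stage}, at time $a$, all tips have weight $a$ and grow at unit speed, and we test the \emph{incomparable} pairs whose weights sum to $a$. When this stage is exhausted, we uncover whatever remains in any order. The network is normal if and only if the first stage uncovers all its points.

\subsubsection*{Exploration by marks}
Let $J(p)$ be the number of marks that are ancestors of $p$. Let $J(p,p')$ be the number of marks that are ancestors of $p$ or of $p'$. In phase $j=0,1,2,\dots$ we extend tips with $J=j$, one at a time, and test pairs with $J(p,p')=j$, until neither is possible. A tip that passes a mark waits for the next phase. Identifying each point with the value of the length clock at which it is uncovered, we view $J$ as a nondecreasing, left-continuous function on $(0,1]$.

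\section{Counting Normal Networks: The Upper Bound}\label{upper}

\subsection{An exponential estimate}
Place $j_+$ up-points and $j_-$ down-points independently and uniformly in an interval. Let $W$ be the walk that starts at $1$ and jumps by $\pm1$ at these points. The ballot theorem \cite{Ta} states that
\begin{equation}\label{ballot}
W\text{ stays positive with probability }\frac{(1+j_+-j_-)^+}{j_++1}.
\end{equation}
Let $\nu=1/\delta$ and $s_i=i\delta$, and call the intervals $(s_{i-1},s_i]$ \emph{cells}. For functions $f$ and $g$, put
\[
H(f,g)=A\int_0^1\big(e^{-f(s)}+ce^{f(s)}+se^{g(s)}\big)\,ds,\qquad H_0=H(\theta,\theta).
\]

\begin{lemma}\label{chernoff}
Let $f$ be constant on each cell, with values in $[\theta(1),\theta(0)]$. Let $g$ take values in $[-\infty,\theta(0)]$ and be a finite constant on the first cell. Then
\[
\EE\Big[\mathbf 1_{\cS}\exp\Big(\int f\,d(B-D)+\int g\,dR\Big)\Big]=O(\delta^{-2})\,\lambda^2\,\Xi\,e^{H(f,g)-H_0}.
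\]
\end{lemma}

\begin{proof}
The left-hand side equals
\[
\Big(\int_0^1 e^{-f}\Big)^{n-1}\Big(\int_0^1 e^{f}\Big)^{n-1-k}\Big(\int_0^1 2se^{g}\Big)^{k}\,\PP'(\cS),
\]
where under $\PP'$ the three samples have densities proportional to $e^{-f}$, $e^f$ and $se^g$. Apply $(x/x_0)^j\le e^{j(x/x_0-1)}$ to each of the three powers, with $x_0$ the value for $f=g=\theta$. This bounds their product by $\Xi e^{H(f,g)-H_0}$. It remains to show that $\PP'(\cS)=O(\lambda^2/\delta^2)$, which is trivial in the dense case.

In the sparse case, condition on the numbers of points of each kind in the first and the last cell. In the first cell, the points of $B$ and $D$ are uniform, and those of $R$ are stochastically later than uniform points. By \eqref{ballot}, $Y$ is positive there with probability at most $Y(\delta)^+/(B(\delta)+1)$.

In the last cell, $\cS$ implies $1+D(s,1)-B(s,1)\ge1$ for all $s$. This event is conditionally independent of the previous one. Its probability is $(1+D'-B')^+/(D'+1)$, where $D'$ and $B'$ are the counts in that cell.

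The densities of $B$ and $D$ are $1+O(\lambda)$. Hence both numerators have $L^4$-norm $O(k+\sqrt n)=O(k)$. A binomial variable $X$ satisfies $\EE(X+1)^{-4}\le24/(\EE X)^4$, so the reciprocals of both denominators have $L^4$-norm $O(1/(n\delta))$. H\"older's inequality finishes the proof.
\end{proof}

The next lemma allows $f$ to depend on the network.

\begin{lemma}\label{union}
For every $t\ge0$ there is a set of records of $\PP$-measure at most $\lambda^2\Xi e^{-t+O(m/L^3)}$ such that the following holds for every explored network whose record is outside this set.

Let $f:(0,1]\to[\theta(1),\theta(0)]$ be nonincreasing with $f(\delta)\le\theta(\delta)$. Let $G\ge\theta(1)$ be a function on pairs of points such that $G(p,p')\ge f(s)$ whenever $(p,p')$ is tested before the length clock first reaches $s$. Then
\begin{equation}\label{free}
A\int_0^1\big(e^{-f}+ce^f\big)+\frac A2\iint e^{G}\ \ge\ H_0-t .
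\end{equation}
\end{lemma}

\begin{proof}
Let $u_i$ be the area clock when the length clock first reaches $s_i$. Let $v_i$ be $u_i$ rounded up to a multiple of $\delta$, and let $u_0=v_0=0$. By \eqref{tips},
\begin{equation}\label{constraints}
B(s_i)-D(s_i)+R(v_i)\ge0\qquad(1\le i\le\nu).
\end{equation}
Put $f_i=f(s_i)$ and $f_{\nu+1}=\theta(1)$. Let $\tilde f=f_i$ on the $i$th cell. Let $\tilde g=f_i$ on $(v_{i-1},v_i]$ and $\tilde g=\theta(1)$ on $(v_\nu,1]$. Since $B(1)-D(1)+R(1)=0$, summation by parts gives
\[
\int\tilde f\,d(B-D)+\int\tilde g\,dR=\sum_{i=1}^\nu(f_i-f_{i+1})\big(B(s_i)-D(s_i)+R(v_i)\big),
\]
which is nonnegative under \eqref{constraints}.

We compare $H(\tilde f,\tilde g)$ with the left-hand side of \eqref{free}. The function $x+c/x$ is increasing on $[\psi(0),\psi(1)]$, with total increase $\Delta^2/\psi(1)$. Therefore
\begin{equation}\label{roundf}
A\int_0^1\big(e^{-\tilde f}+ce^{\tilde f}\big)\le A\int_0^1\big(e^{-f}+ce^f\big)+O(\delta m).
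\end{equation}
The pairs tested while the area clock is in $(u_{i-1},u_i)$ have $G\ge f_i$. Hence
\[
A\int_0^1 ue^{\tilde g(u)}\,du-\frac A2\iint e^G\le A\sum_{i=1}^\nu\big(e^{f_i}-e^{f_{i+1}}\big)\frac{v_i^2-u_i^2}2\le A\delta\Big(\frac1{\psi(\delta)}-\frac1{\psi(1)}\Big)=O(\sqrt\delta\,m).
\]
So if \eqref{free} fails, the sequence $(v_i)$ admits a nonincreasing step function $\tilde f$ with $H(\tilde f,\tilde g)\le H_0-t+O(m/L^3)$. There are at most $4^\nu=e^{O(L^6)}$ sequences $(v_i)$. For each sequence that admits such a function, fix one, and use Lemma~\ref{chernoff} to bound the probability that $\cS$ and \eqref{constraints} both hold. The union of these events is the required set.
\end{proof}

\subsection{A variance inequality}
Throughout this section, $\xi$ is an independent exponential variable with mean $1$. Recall that $\Var(\log\xi)=\pi^2/6$.

\begin{lemma}\label{variance}
Let $X>0$ be a random variable such that $\log X$ lies in an interval of length $\ell$, and let $\phi(t)=\EE e^{-tX}$. Then, uniformly in $X$ and $\ell$,
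\[
\EE\Var\big(\phi(\xi/X)\mid X\big)\ge\frac{\pi^2/6-o(1)}{(\ell+2\sqrt L)^2}.
\]
\end{lemma}

\begin{proof}
For $x\ge0$ we have $\Cov(e^{-x\xi},-\log\xi)=\log(1+x)/(1+x)$. Let $X'$ be an independent copy of $X$. Taking $x=X'/X$ and symmetrizing, we get
\[
\EE\Cov\big(\phi(\xi/X),-\log\xi\mid X\big)=\EE\,\kappa(\log X-\log X'),
\]
where
\begin{align*}
\kappa\Big(\log\frac xy\Big)&=\frac{(x+y)\log(x+y)-x\log x-y\log y}{2(x+y)}\\
&=\frac12\int_0^\infty\frac{(1-e^{-xt})(1-e^{-yt})}{t^2}\,dt\int_0^\infty e^{-xt}e^{-yt}\,dt .
\end{align*}
The last expression shows that $\kappa$ is nonnegative and that $\langle\mu_1,\mu_2\rangle=\iint\kappa(x-y)\,\mu_1(dx)\mu_2(dy)$ is a positive semidefinite form. Moreover, $\int_{\mathbb R}\kappa=\int_0^1\frac{\log(1/t)}{1-t}\,dt=\pi^2/6$.

Let $\mu_1$ be the law of $\log X$. Let $\mu_2$ be Lebesgue measure on the given interval, enlarged by $\sqrt L$ at both ends. Then $\langle\mu_1,\mu_2\rangle\ge\pi^2/6-o(1)$ and $\langle\mu_2,\mu_2\rangle\le(\ell+2\sqrt L)\pi^2/6$. By the Cauchy--Schwarz inequality,
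\[
\langle\mu_1,\mu_1\rangle\ge\frac{\pi^2/6-o(1)}{\ell+2\sqrt L}.
\]
By the same inequality, the expected conditional variance is at least $\langle\mu_1,\mu_1\rangle^2/\Var(\log\xi)$.
\end{proof}

From now on, $\eps>0$ is small and fixed, and $1/\eps$ is an integer. Implied constants may depend on $\eps$, except in terms written as $O(\sqrt\eps)$.

\begin{lemma}\label{gap}
Let $J:(\eps,1]\to[1,\infty)$ be nondecreasing with $\int_\eps^1J\le m$. Define
\[
\Phi(t)=\eps+\int_\eps^1e^{-tJ(p)}\,dp,\qquad \Psi_j=\psi\big(\Phi(\xi/j)\big),\qquad \eta(j)=\EE\frac1{\Psi_j},\qquad
\Gamma(j)=\EE\Psi_j-\frac1{\eta(j)}.
\]
Then, uniformly in $J$,
\[
\bar\Gamma:=\int_\eps^1\Gamma(J(p))\,dp\ge\big(1-O(\sqrt\eps)-o(1)\big)\frac{\pi^2\Delta^3}{3L^2}.
\]
\end{lemma}

\begin{proof}
Expanding the square shows that
\begin{equation}\label{gapid}
\Gamma(j)=\EE\frac{(\Psi_j-1/\eta(j))^2}{\Psi_j}.
\end{equation}
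For $1\le i\le1/\eps-2$, let $I_i=(i\eps,(i+1)\eps]$ and $\ell_i=\log J((i+1)\eps)-\log J(i\eps)$, where $J(\eps):=1$. Since $\eps J(1-\eps)\le m$, we have $\sum\ell_i\le L+O(1)$. For $p\in I_i$, put
\[
U_p=\int_{I_i}e^{-\xi J(p')/J(p)}\,dp'.
\]
Both $U_p$ and $\Phi(\xi/J(p))-U_p$ decrease in $\xi$. So any change of $\xi$ changes $\Phi(\xi/J(p))$ at least as much as it changes $U_p$. Lemma~\ref{variance} gives
\begin{equation}\label{block}
\int_{I_i}\Var U_p\,dp\ge\eps^3\,\frac{\pi^2/6-o(1)}{(\ell_i+2\sqrt L)^2}.
\end{equation}
Since $\psi'=1/(2\psi)$, \eqref{gapid} yields $\Gamma(J(p))\ge\Var U_p/(4\psi(1)^3)$. If some $\ell_i$ is at most $\sqrt L$, it follows that $\bar\Gamma=\Omega(\Delta^3/L)$, and we are done.

Assume therefore that all $\ell_i$ exceed $\sqrt L$. Let $p\in I_i$ with $i\le1/\eps-3$, and put $\psi_i=\psi((i+3)\eps)$. On the event $\xi\ge L^{-3}$,
\[
\Phi(\xi/J(p))\le(i+2)\eps+\exp(-L^{-3}e^{\ell_{i+1}})\le(i+3)\eps .
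\]
Let $\Psi=\Psi_{J(p)}$, and let $\Psi'$ be the same variable computed from an independent copy $\xi'$. Restricting \eqref{gapid} to the above event, we obtain
\[
\Gamma(J(p))\ge\frac1{2\psi_i}\EE\big[(\Psi-\Psi')^2;\ \xi,\xi'\ge L^{-3}\big]\ge\frac{\Var U_p-L^{-3}}{4\psi_i^3}.
\]
Now \eqref{block} and H\"older's inequality give
\[
\bar\Gamma\ge\Big(\frac{\pi^2}{24}-o(1)\Big)\sum_i\frac{(\eps/\psi_i)^3}{(\ell_i+2\sqrt L)^2}-O\Big(\frac{\Delta^3}{L^3}\Big)
\ge\Big(\frac{\pi^2}{24}-o(1)\Big)\frac{(\sum_i\eps/\psi_i)^3}{L^2}-O\Big(\frac{\Delta^3}{L^3}\Big).
\]
Finally, $\sum_i\eps/\psi_i\ge\int_{4\eps}^11/\psi\ge2\Delta(1-2\sqrt\eps)$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{prop}\label{ub}
We have $\PP(\cS)\le\lambda^2\Xi e^{O(m/L^3)}$ and $\PP_*(\mathrm{normal})\le\lambda^2\Xi e^{-(1-o(1))\gamma/L^2}$.
\end{prop}

\begin{proof}
\emph{Step 1: all tree-child networks.}
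Let $\tilde\theta=\theta(s_i)$ on the $i$th cell. By \eqref{roundf} and $\tilde\theta\le\theta$, we have $H(\tilde\theta,\tilde\theta)\le H_0+O(\delta m)$. Moreover,
\begin{equation}\label{area}
\int\tilde\theta\,d(B-D+R)=\sum_{i<\nu}\big(\theta(s_i)-\theta(s_{i+1})\big)\big(Y(s_i)-1\big),
\end{equation}
and every term is nonnegative on $\cS$. Lemma~\ref{chernoff} gives the first claim.

Below, we call a quantity \emph{negligible} if it is at most $\lambda^2\Xi\exp(-\Omega(mL^{-7/4}))$.

\emph{Step 2: few pairs are comparable.}
Put $C_1=\lambda L^{-7/4}$. Suppose that the network is normal and that its comparable pairs have area greater than $C_1$. In the exploration by weight, $R$ then has no point with $u^2>1-C_1$. Apply Lemma~\ref{chernoff} with $f=\tilde\theta$, and with $g=\tilde\theta$ changed to $-\infty$ on $u^2>1-C_1$. This change lowers $H$ by at least $AC_1/(2\psi(1))\asymp mL^{-7/4}$. So this event has negligible $\PP_*$-measure. It remains to bound $\PP_*(\mathcal A)$, where $\mathcal A$ is the event that the comparable pairs have area at most $C_1$.

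\emph{Step 3: placing the marks.}
Use $M=\lceil kL^{-7/4}\rceil$ marks, and put $q=L^{-5/4}$. Call a point \emph{popular} if its descendants have length greater than $q$. On $\mathcal A$, the popular points have length at most $C_1/q=\lambda L^{-1/2}$. So, given the network, no mark is popular with probability at least $\exp(-O(mL^{-9/4}))$. Conditionally on this, the mean of $\int_0^1J$ is at most $MC_1=o(m)$. Let $\mathcal A'$ be the event that no mark is popular and $\int_0^1J\le m$. We have shown that
\begin{equation}\label{AA}
\PP_*(\mathcal A)\le e^{O(mL^{-9/4})}\,\PP_*(\mathcal A').
\end{equation}

Now explore by marks. We claim that the event that $\{J=0\}$ has length greater than $\eps$ has negligible $\PP_*$-measure. By Proposition~\ref{record}, Step 1 and the Chernoff bound, we may assume that at least $\eps M/4$ marks are met before the length clock reaches $\eps/2$. Each of them leaves a tip that waits until phase $0$ is over. Hence $Y(s_i)-1\ge\eps M/4$ for all $s_i\in[\eps/2,\eps]$. The sum \eqref{area} is then $\Omega(\lambda M)=\Omega(mL^{-7/4})$, and the claim follows from Lemma~\ref{chernoff}.

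\emph{Step 4: the choice of $f$ and $G$.}
Suppose that $\mathcal A'$ holds and that $J\ge1$ on $(\eps,1]$. We use the notation of Lemma~\ref{gap}. The function $1/\psi(\Phi(t))$ is increasing, so integration by parts gives
\[
\eta(j)=\frac1{\psi(1)}+\int_0^\infty e^{-jt}\,d\frac1{\psi(\Phi(t))}.
\]
Thus $\eta$ is decreasing and convex, with values in $[1/\psi(1),1/\psi(\eps)]$. Define
\[
f(p)=\begin{cases}\theta(p),&p\le\eps,\\ \log\eta(J(p)),&p>\eps,\end{cases}\qquad
G(p,p')=\begin{cases}f(\max(p,p')),&\min(p,p')\le\eps,\\ \log\eta(J(p,p')),&\min(p,p')>\eps.\end{cases}
\]
If $(p,p')$ is tested before the length clock reaches $s$, then $p,p'\le s$ and $J(p,p')\le J(s)$. So $f$ and $G$ satisfy the hypotheses of Lemma~\ref{union}.

Let $p$ and $p'$ be independent and uniform on $(\eps,1]$. The variable $\xi/J(p)$ has tail function $(\Phi-\eps)/(1-\eps)$, so $\Phi(\xi/J(p))$ is uniform on $(\eps,1]$. The tail function of $\xi/(J(p)+J(p'))$ is the square of this one. Therefore
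\[
\int_0^1e^f=\int_0^1\frac1\psi,\qquad \int_0^1e^{-f}=\int_0^1\psi-\bar\Gamma,\qquad
\iint_{(\eps,1]^2}\eta\big(J(p)+J(p')\big)=\int_\eps^1\frac{2(s-\eps)}{\psi(s)}\,ds .
\]
The pairs with $\min(p,p')\le\eps$ contribute $\int_0^\eps2s/\psi+\int_\eps^12\eps/\psi$ to $\iint e^G$. Adding up, the left-hand side of \eqref{free} equals $H_0-A\bar\Gamma+A\mathcal E/2$, where
\[
\mathcal E=\iint_{(\eps,1]^2}\Big(\eta\big(J(p,p')\big)-\eta\big(J(p)+J(p')\big)\Big)\,dp\,dp' .
\]

The difference $J(p)+J(p')-J(p,p')$ counts the marks above both $p$ and $p'$. Since no mark is popular, its integral over $p'$ is at most $qJ(p)$. By convexity and $J(p,p')\ge J(p)$, we get $\mathcal E\le q\int_\eps^1J|\eta'(J)|$. Differentiating $\eta(j)=\int_0^\infty je^{-jt}\psi(\Phi(t))^{-1}dt$ and using \eqref{gapid}, we find
\[
j|\eta'(j)|=\big|\Cov(\xi,1/\Psi_j)\big|\le\sqrt{\Var(1/\Psi_j)}\le\psi(\eps)^{-3/2}\sqrt{\Gamma(j)}.
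\]
Hence $\mathcal E=O(q\Delta^{3/2}\bar\Gamma^{1/2})$. By Lemma~\ref{gap} this is $O(qL\bar\Gamma)=o(\bar\Gamma)$.

So \eqref{free} fails for a deterministic $t=(1-O(\sqrt\eps)-o(1))\gamma/L^2$. Lemma~\ref{union} and the claim in Step 3 give $\PP_*(\mathcal A')\le\lambda^2\Xi e^{-t+O(m/L^3)}$. Combine this with \eqref{AA} and Step 2, and let $\eps\to0$.
\end{proof}

\section{Counting Normal Networks: The Lower Bound}\label{lower}

\subsection{Records that force normality}
Fix $K>0$ in addition to $\eps$. Implied constants may also depend on $K$, again except in $O(\sqrt\eps)$. Put
\[
\Lambda=KL,\qquad a_0=\frac{m^\eps}k,\qquad C_0=\frac{4m^{1-\eps}}k\le4m^{-\eps},\qquad \rho(s)=\frac{2\Delta\psi(s)}\Lambda=O(1/L),
\]
and
\[
w(s)=\frac{\pi^2}6\rho(s)\min\{\rho(s),8(1-s)\},\qquad \hat u(s)=\sqrt{(s^2-w(s)-C_0)^+}.
\]
Let $\tau=0$ in the sparse case and $\tau=n^{-4}$ in the dense case, and define
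\[
Z(s)=1+B(s)-D(s)+R\big(\max\{\hat u(s),\tau\}\big).
\]
We call a record \emph{good} if
\begin{equation}\label{good}
Z(s)>2(1-s)/a_0
\end{equation}
for all $s\in[\delta,1)$ and, in addition, the following holds.
\begin{itemize}
\item In the sparse case, $1+B-D$ is positive on $[0,\delta]$ and $\int_0^\delta ds/(1+B(s)-D(s))\le a_0$.
\item In the dense case, $B(\tau)\ge1$, $D(n^{-2})=0$, and \eqref{good} also holds on $[0,\delta]$.
\end{itemize}
Since $\hat u(s)\le s$, every good record lies in $\cS$.

\begin{lemma}\label{force}
Let $K=1-2\eps$. If the exploration by weight has a good record, then the network is normal.
\end{lemma}

\begin{proof}
Let $F(a)$ be the length uncovered by time $a$ of the first stage. Its right derivative is the number of tips. We first show that $F(a_0)\ge\delta$. In the sparse case this follows from $F'\ge1+B(F)-D(F)$.

In the dense case, a branching occurs by time $\tau$. There are never more than $n$ tips, so $F(3\tau)<n^{-2}$ and no leaf occurs by time $3\tau$. Follow one path below each child of the first branching. Their points form incomparable ordered pairs, and those with weight sum at most $3\tau$ have area at least $\tau^2$. So from time $3\tau$ on, the area clock is at least $\tau$. Note that $1+B(s)-D(s)+R(\tau)=Z(s)$ whenever $\hat u(s)\le\tau$. For the remaining $s\le\delta$ we use the comparison below, which therefore starts from the weaker bound $F(a_0)>0$ in the dense case. This bound is all that is needed there, since \eqref{good} holds on all of $[0,1)$.

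Define $F_0(a)=0$ for $a\le a_0$, and
\[
aF_0'(a)=\min\{\rho(F_0(a)),\,2(1-F_0(a))\}\qquad(a>a_0).
\]
As long as the first term is the smaller one, $\psi(F_0)$ grows at rate $\Delta/\Lambda$ in the variable $\log a$. So the second term takes over before $a_1=a_0e^\Lambda=C_0/4$, and $1-F_0(a)\le\min\{1,(a_1/a)^2\}$.

We claim that $F\ge F_0$ everywhere. Otherwise, let $a$ be the infimum of the times at which this fails. Then $a>a_0$ and $F(a)=F_0(a)=:s$ lies in $(0,1)$, with $s\ge\delta$ in the sparse case. So \eqref{good} applies to $s$. We estimate the area tested by time $a$.

The uncovered pairs with weight sum at most $a$ have area $(F*F)(a)\ge(F_0*F_0)(a)$, where $*$ is the Stieltjes convolution. The difference $s^2-(F_0*F_0)(a)$ is the $dF_0\otimes dF_0$-measure of the set $\{a',a''\le a<a'+a''\}$. In logarithmic coordinates this set has Lebesgue measure
\[
\int_0^\infty-\log(1-e^{-x})\,dx=\frac{\pi^2}6 .
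\]
The density of $dF_0$ in these coordinates is at most $\rho(s)$. The larger of $a'$ and $a''$ exceeds $a/2$, and there the density is also at most $2(1-F_0(a/2))\le8(1-s)$. Hence $(F*F)(a)\ge s^2-w(s)$.

The ancestors of a point have length at most its weight. So the comparable pairs of uncovered points have area at most
\[
2\int_0^aa'\,dF(a')\le2\int_0^a(1-F(a'))\,da'\le2\int_0^\infty(1-F_0)\le4a_1=C_0 .
\]
Thus the area clock at time $a$ is at least $\max\{\hat u(s),\tau\}$. By \eqref{tips} and \eqref{good}, the right derivative of $F$ at $a$ is at least $Z(s)>2(1-s)/a_0\ge F_0'(a)$. This contradicts the choice of $a$.

It follows that $F(\infty)=1$. So the first stage uncovers the whole network, which is therefore normal.
\end{proof}

\subsection{Two ballot estimates}
The following lemma controls the two ends of the record. Put $\mu=\lambda/L^2$.

\begin{lemma}\label{ends}
Let $W$ be the walk in \eqref{ballot} on the interval $[0,\delta]$, and let $z=1+j_+-j_-$.
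\begin{itemize}
\item[(a)] For $x>0$, the probability that $W(t)>xt$ for all $t\le\delta$ is at least $(z-x\delta)/(j_++1)$.
\item[(b)] If $j_+\asymp n\delta$ and $z\asymp\mu n\delta$, then with probability $\Omega(\mu)$ the walk is positive and $\int_0^\delta dt/W(t)\le a_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $z>x\delta$. Regard the initial value $1$ as an additional up-point at $0$, and repeat all points with period $\delta$. Let $X$ be the resulting walk minus $xt$. It gains $z-x\delta$ per period.

For each level $h$, the time $t_h=\sup\{t:X(t)\le h\}$ is an up-point, and $X(t)>X(t_h-)$ for all $t\ge t_h$. One up-point serves a set of levels of measure at most $1$. So at least $z-x\delta$ of the $j_++1$ up-points in a period have this property. By cyclic symmetry, all of them are equally likely to have it.

(b) The walk is positive with probability $z/(j_++1)\asymp\mu$. We will show that
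\begin{equation}\label{height}
\int_0^\delta\EE\big[1/W(t);\ W\text{ positive}\big]\,dt=O(L/n).
\end{equation}
Since $L/(na_0)=o(\mu)$, Markov's inequality then proves the claim.

Let $i$ be the number of up-points in $[0,t]$, and condition on $i$ and on $W(t)=h\ge1$. The walk is positive before $t$ with probability $h/(i+1)$. Let $i_+=j_+-i$ and $i_-$ be the numbers of up-points and down-points after $t$. By reflection, the walk is positive after $t$ with probability
\[
1-\prod_{l=0}^{h-1}\frac{(i_--l)^+}{i_++1+l}\le\sum_{l=0}^{h-1}\frac{z-h+2l+1}{i_++1}=\frac{hz}{i_++1},
\]
provided that $h\le z$. For $h>z$ the last bound holds trivially, because $z^2/j_+\asymp m\delta/L^4\to\infty$.

Put $t_1=1/(n\mu^2)=L^4/m=o(\delta)$. For $t\le t_1$, the integrand in \eqref{height} is at most
\[
\EE\frac{z\,W(t)^+}{(i+1)(i_++1)}=\frac z{j_++2}\,\EE\Big[W(t)^+\Big(\frac1{i+1}+\frac1{i_++1}\Big)\Big]=O\Big(\frac\mu{\sqrt{nt}}\Big).
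\]
Here we used the Cauchy--Schwarz inequality: $W(t)$ has $L^2$-norm $O(1+\sqrt{nt})$, and both reciprocals have $L^2$-norm $O(1/(1+nt))$. This range contributes $O(1/n)$. For $t>t_1$, the integrand is at most $\EE(i+1)^{-1}=O(1/(nt))$, which contributes $O(L/n)$.
\end{proof}

\subsection{The probability of a good record}

\begin{prop}\label{lb}
For fixed $K$ and $\eps$, we have $\PP(\mathrm{good})\ge\lambda^2\,\Xi\exp\big(-(1+O(\sqrt\eps)+o(1))\gamma/\Lambda^2\big)$.
\end{prop}

\begin{proof}
\emph{Step 1: a target for $Y$.}
Let $\chi$ equal $3$ on $[0,\eps]$ and $1+\eps$ on $[2\eps,1]$, and let it be linear in between. Let $K_0$ be a large absolute constant. Define
\[
y_0=\frac{\pi^2A\Delta^2\psi}{3\Lambda^2},\qquad y_1=\chi y_0,\qquad y_2=\bar R+\mu\bar B,\qquad
y_3(s)=K_0k\Big(\min\{1-s,\delta\}+\frac{1-s}\Lambda\Big),
\]
and $y=\min\{y_1,y_2,y_3\}$. We have $y_0\asymp\lambda A\psi/L^2=O(k/L^2)$ and $y_2(s)=O(s\lambda A\psi(s))$. It follows that $y=y_2$ on $[0,\delta]$ and $y=y_3$ on $[1-\delta,1]$. In particular, $y(0)=y(1)=0$. Since $-\theta'=\psi'/\psi$,
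\begin{equation}\label{cost}
\int_0^1y\,(-d\theta)\le\frac{\pi^2A\Delta^2}{3\Lambda^2}\int_0^1\chi\psi'=(1+O(\sqrt\eps))\frac\gamma{\Lambda^2}.
\end{equation}

We claim that $y'\le d$ and $\int_0^1(y')^2/d=O(m/L^3)$. We check the three pieces.
\begin{itemize}
\item Where $y=y_2$, we have $d-y'=(1-\mu)b\ge0$. Also $As^2/(2\psi)\le\bar R\le3y_0$, so $s/\psi(s)=O(\Delta/L)$. The function $r^2/d=As^2/\psi^3$ is increasing, so its integral over this piece is $O(A\Delta^3/L^3)$. The term $\mu b$ contributes at most $O(\mu^2n)=O(m/L^4)$.
\item Where $y=y_1$, we have $y_1\le y_2\le\bar D\le A\psi^3$. Hence $y_1'\le y_1/(2\psi^2)\le d/2$ and $\psi=\Omega(\Delta/L)$. Moreover, $(y')^2/d=O(A\Delta^4L^{-4}(\psi+\psi^{-3}))$, and $\psi^{-3}$ has integral $O(L/\Delta)$ over this piece.
\item Where $y=y_3$, we have $y'\le0$, $1-s=O(1/L)$ and $d\asymp n$. This piece contributes $O(m(\delta+L^{-3}))$.
\end{itemize}

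\emph{Step 2: following the target.}
Let $\QQ$ be the law under which the three samples have densities proportional to $d$, $b$ and $r$. Let $\QQ'$ be the same law with $d$ replaced by $d-y'$. Let $\cT$ be the event that $D(n^{-2})=0$ and that $D$, $B$ and $R$ are uniformly within $L\sqrt n$ of $\bar D-y$, $\bar B$ and $\bar R$, respectively.

The empirical distribution function of $j$ independent points deviates from its mean by more than $x/\sqrt j$ with probability $O(e^{-2x^2})$ \cite{DKW}. Hence $\QQ'(\cT)\to1$. The relative entropy of $\QQ'$ with respect to $\QQ$ is at most $\int(y')^2/d$. So
\[
\QQ'(\cT)\log\frac1{\QQ(\cT)}\le\int_0^1\frac{(y')^2}{d}+\log2,
\]
which gives $\QQ(\cT)\ge e^{-O(m/L^3)}$. Next, summation by parts gives
\[
\frac{d\PP}{d\QQ}=\Xi\exp\Big(-\int_0^1(Y-1)(-d\theta)\Big).
\]
On $\cT$ we have $Y-1\le y+3L\sqrt n$, and $L\sqrt n\log\sigma=O(L^2\sqrt m)$. With \eqref{cost}, this yields
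\begin{equation}\label{tube}
\PP(\cT)\ge\Xi\exp\big(-(1+O(\sqrt\eps))\gamma/\Lambda^2-O(m/L^3)\big).
\end{equation}

We now take a record in $\cT$ and resample some of its points, in ways that preserve $\PP$. It suffices to show that the result is good with conditional probability at least $\lambda^2e^{-O(m/L^3)}$. Note that both $L\sqrt n$ and $1/a_0$ are smaller than $kL^{-j}$ for every fixed $j$, once $m$ is large.

\emph{Step 3: the beginning.}
In the sparse case, resample the points of $B$ and $D$ in the first cell uniformly within that cell. On $\cT$, we have $B(\delta)\asymp n\delta$ and $B(\delta)-D(\delta)\sim\mu\bar B(\delta)\asymp\mu n\delta$. By Lemma~\ref{ends}(b), the condition on $[0,\delta]$ holds with probability $\Omega(\lambda/L^2)$.

In the dense case, resample the first point of the sample $B$ on all of $[0,1]$. This point exists because $k\le n-2$. Also resample the points of $R$ in the first cell within that cell. All these points land in $[0,\tau]$ with probability $\tau(\tau/\delta)^{2R(\delta)}=e^{-O(m\delta L)}$. In that case $B$ changes by at most $1$, $R$ does not decrease, and $R(\tau)\sim\bar R(\delta)=\Omega(k\delta^2)$.

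\emph{Step 4: the middle.}
For $s\in[\delta,1-\delta]$, we have
\[
Z(s)\ge y(s)-\big(\bar R(s)-\bar R(\hat u(s))\big)-3L\sqrt n .
\]
Since $r$ is increasing,
\[
\bar R(s)-\bar R(\hat u(s))\le r(s)(s-\hat u(s))\le\frac{Aw(s)}{\psi(s)}\cdot\frac s{s+\hat u(s)}+O\big(k\delta^{-1/2}m^{-\eps}\big).
\]
Here $Aw/\psi\le2y_0$. Also $Aw/\psi\le K_0k(1-s)/\Lambda$, as $K_0$ is large. For $s\ge\eps$ we have $s/(s+\hat u(s))=1/2+o(1)$. We conclude the following.
\begin{itemize}
\item Where $y=y_1$, we have $Z\ge\eps y_0/2=\Omega(k\sqrt\delta/L^2)$.
\item Where $y=y_3$, we have $Z=\Omega(k\delta)$.
\item Where $y=y_2$, we have $Z(s)\ge\mu\bar B(s)+R(\tau)-2L\sqrt n$. This is $\Omega(k\delta/L^2)$ in the sparse case. It is $\Omega(k\delta^2)$ in the dense case, where the bound also holds on $[0,\delta]$.
\end{itemize}
So \eqref{good} holds wherever it is required in $[0,1-\delta]$.

\emph{Step 5: the end.}
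Resample all points in the last cell within that cell. This does not affect $Z$ on $[0,1-\delta]$. For $s=1-t$ with $0<t\le\delta$,
\[
Z(s)=1+D(s,1)-B(s,1)-R(\hat u(s),1],\qquad 1-\hat u(s)^2\le C_0+3t .
\]
The last cell contains $O(k\delta)$ points of $R$, and their squares are uniform. None of them has $u^2>1-C_0$ with probability at least $e^{-O(kC_0)}=e^{-O(m^{1-\eps})}$.

Daniels' theorem \cite{Da} states that, with probability at least $1/2$, the empirical distribution function of a uniform sample on $[0,1]$ lies below $2x$ everywhere. We apply it to the remaining part of the cell, and use $\cT$ when $\hat u(s)<1-\delta$. Thus, with probability at least $\frac12e^{-O(m^{1-\eps})}$,
\[
R(\hat u(1-t),1]\le K_1kt\qquad(0<t\le\delta),
\]
where $K_1$ is an absolute constant that does not depend on $K_0$. We take $K_0\ge K_1+2$.

On $\cT$, the last cell contains $O(n\delta)$ points of $D$. It contains at least $y(1-\delta)\ge K_0k\delta$ more points of $D$ than of $B$. Apply Lemma~\ref{ends}(a) backwards in time, with $x=(K_1+1)k$. Independently of $R$, with probability $\Omega(\lambda)$ we have $1+D(s,1)-B(s,1)\ge(K_1+1)kt$ for all $t\le\delta$. Then $Z(s)\ge kt$, and \eqref{good} holds on the last cell.

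Multiplying \eqref{tube} by the probabilities from Steps 3 and 5 proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{explicit}]
Good records lie in $\cS$, and $K$ can be arbitrarily large in Proposition~\ref{lb}. Together with Proposition~\ref{ub}, this gives $\PP(\cS)=\lambda^2\Xi e^{o(m/L^2)}$.

For $K=1-2\eps$, Lemma~\ref{force} and Proposition~\ref{record} give $\PP_*(\text{normal})\ge\PP(\text{good})$. Letting $\eps\to0$ and using Proposition~\ref{ub} again, we obtain
\[
\PP_*(\text{normal})=\lambda^2\Xi e^{-(1+o(1))\gamma/L^2}.
\]
Theorem~\ref{explicit} now follows from Proposition~\ref{record}, \eqref{Nformula} and \eqref{gamma}. Taking the quotient gives Theorem~\ref{main}.
\end{proof}

\section{Counting Normal Networks at the Threshold}\label{threshold}

Here we deduce Theorem~\ref{window} from Theorem~\ref{explicit} by means of edge insertion, which is also the main tool of \cite{YZ}.

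\begin{proof}[Proof of Theorem~\ref{window}]
Take a tree-child network with $k$ reticulation vertices. Delete one of the $2k$ edges that enter them, and suppress its two endpoints. The result is a tree-child network with $k-1$ reticulation vertices, and it is normal if the original network was. To undo the operation, we must choose one of the $2(n-k)$ edges that leave a branching and one of the $2n+k-2$ tree edges. This gives at most $4n^2$ choices. Hence $N_{n,k}/V_{n,k}$ and $T_{n,k}/V_{n,k}$ are nonincreasing in $k$. Both equal $1$ for $k=0$.

Choose a constant $x'\ge x$ so large that, for $k'=\lceil x'\sqrt n\,\rceil$ and all large $n$, the term $o(1)$ in the first formula of Theorem~\ref{explicit} is at most $1$. At $k=k'$, we have $C_{n,k}\asymp nV_{n,k}$ and $k^2/n^2\asymp1/n$. Jensen's inequality gives
\[
\log\Xi\ge k\int_0^1(2s-1)\theta(s)\,ds\ge-k\log\sigma=-O(1).
\]
So $N_{n,k'}=\Omega(V_{n,k'})$. By monotonicity, $N_{n,k}=\Omega(V_{n,k})$ uniformly for $k\le x\sqrt n$. This proves the first assertion.

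For the second, let $t(z)=1-\sqrt{1-2z}$ be the exponential generating function of phylogenetic trees. Trees with a distinguished branching at depth $j$ are counted by $t(z)^{j+2}/2$. Lagrange inversion gives $[z^n]t(z)^j\le j[z^n]t(z)$. So a random tree has $O(j+1)$ branchings at depth $j$ on average. Call a tree \emph{shallow} if fewer than $n/3$ of its branchings have depth at least $\beta\sqrt n$. By Markov's inequality, the proportion of shallow trees is $O(\beta^2)$.

A tree-child network with $k-1$ reticulation vertices can be reduced to a tree by $2^{k-1}(k-1)!$ sequences of deletions. By the count above, only $O(\beta^2)V_{n,k-1}$ networks have all these sequences ending in shallow trees. For a small constant $\beta$, this leaves $\Omega(V_{n,k-1})$ normal networks, each of which has at least $n/3-k$ branchings with at least $\beta\sqrt n$ tree edges above them.

In such a network, choose one of these branchings, and insert an edge from a tree edge above it to an edge leaving it. No new ancestor relation among the old vertices is created. So the result is a tree-child network with exactly one shortcut, from which the original network and the choices can be recovered. Therefore
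\[
T_{n,k}-N_{n,k}=\Omega\big(n^{3/2}V_{n,k-1}\big)=\Omega\Big(\frac k{\sqrt n}V_{n,k}\Big)=\Omega\Big(\frac k{\sqrt n}T_{n,k}\Big).\qedhere
\]
\end{proof}

\section{Conclusion}\label{con}

We studied the question of \cite{FGM} on a growing number of reticulation vertices for normal networks, in the entire range not covered by \cite{YZ}. Excluding shortcuts changes the count by a bounded factor when $k$ has order $\sqrt n$. Beyond that, it costs a factor $\exp(-\Theta(m/\log^2m))$ with $m=k^2/n$, and the constant in the exponent is an explicit function of $k/n$.

Our results are not asymptotic equivalences for $N_{n,k}$. Above the threshold they determine $N_{n,k}$ up to a factor $\exp(o(m/\log^2m))$, and at the threshold up to a constant factor. We expect that $N_{n,k}/T_{n,k}$ converges when $k/\sqrt n$ has a finite limit, but we have not proved this. It would also be interesting to find the next term in Theorem~\ref{main}.

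Finally, the proof says something about what a typical normal network should look like. The lower bound uses networks in which the length of the set of ancestors of a point varies over $(1-o(1))\log m$ logarithmic scales, with $\psi$ of the uncovered length growing linearly across these scales. We conjecture that almost all normal networks have this profile when $m\to\infty$.

\begin{thebibliography}{99}

\bibitem{AC} A. Auffinger and D. Cable. Pemantle's min-plus binary tree. Preprint, 2017.

\bibitem{BN} T. C. Brown and M. G. Nair. A simple proof of the multivariate random time change theorem for point processes. \emph{J. Appl. Probab.}, 25(1):210--214, 1988.

\bibitem{CRV} G. Cardona, F. Rossell\'o, and G. Valiente. Comparison of tree-child phylogenetic networks. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.}, 6:552--569, 2009.

\bibitem{CZ} G. Cardona and L. Zhang. Counting and enumerating tree-child networks and their subclasses. \emph{J. Comput. System Sci.}, 114:84--104, 2020.

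\bibitem{Co} E. Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. System Sci.}, 55:441--453, 1997.

\bibitem{Da} H. E. Daniels. The statistical theory of the strength of bundles of threads. I. \emph{Proc. Roy. Soc. London Ser. A}, 183:405--435, 1945.

\bibitem{DKW} A. Dvoretzky, J. Kiefer, and J. Wolfowitz. Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. \emph{Ann. Math. Statist.}, 27:642--669, 1956.

\bibitem{FGM} M. Fuchs, B. Gittenberger, and M. Mansouri. Counting phylogenetic networks with few reticulation vertices: tree-child and normal networks. \emph{Australas. J. Combin.}, 73(2):385--423, 2019. arXiv:1803.11325.

\bibitem{FGM2} M. Fuchs, B. Gittenberger, and M. Mansouri. Counting phylogenetic networks with few reticulation vertices: exact enumeration and corrections. arXiv:2006.15784.

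\bibitem{FHY} M. Fuchs, E.-Y. Huang, and G.-R. Yu. Counting phylogenetic networks with few reticulation vertices: a second approach. arXiv:2104.07842.

\bibitem{FSZ} M. Fuchs, M. Steel, and Q. Zhang. Asymptotic enumeration of normal and hybridization networks via tree decoration. \emph{Bull. Math. Biol.}, 87, 2025.

\bibitem{FYZ} M. Fuchs, G.-R. Yu, and L. Zhang. On the asymptotic growth of the number of tree-child networks. \emph{European J. Combin.}, 93:103278, 2021.

\bibitem{LLLLX} Z. Lin, F. Liu, J. Liu, J. Liu, and G. Xin. Proof of a conjecture on Young tableaux with walls. arXiv:2601.09551, 2026.

\bibitem{MS} V. J. Maci\'a and B. Stufler. Full asymptotic enumeration of tree-child networks via an Airy semigroup. arXiv:2612.06641, 2026.

\bibitem{MSW} C. McDiarmid, C. Semple, and D. Welsh. Counting phylogenetic networks. \emph{Ann. Comb.}, 19(1):205--224, 2015.

\bibitem{PB} M. Pons and J. Batle. Combinatorial characterization of a certain class of words and a conjectured connection with general subclasses of phylogenetic tree-child networks. \emph{Sci. Rep.}, 11:21875, 2021.

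\bibitem{PV} M. Pons Viver. Counting tree-child and reticulation visible networks. arXiv:2611.32460, 2026.

\bibitem{Ta} L. Tak\'acs. \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, New York, 1967.

\bibitem{Wi} S. J. Willson. Properties of normal phylogenetic networks. \emph{Bull. Math. Biol.}, 72(2):340--358, 2010.

\bibitem{YZ} H. Yu and L. Zhang. Asymptotic counting of binary phylogenetic networks. arXiv:2605.23126, 2026.

\end{thebibliography}

\end{document}
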